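\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,stmaryrd,enumerate}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\mathsf{#2}}}}
\def\J{\ensuremath{\mathcal J}}
\def\N{\mathbb N}
\def\bN{\overline{\mathbb N}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}

\begin{document}

\title{Algebraic generation of countable profinite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida and Kl\'\i ma proved that, in a finitely generated profinite semigroup with finitely many regular \J-classes, every element is a product of generators and group elements. We show that the ascending chain condition on regular \J-classes suffices, and that no weaker condition on their order does. With no assumption on \J-classes, we prove that a countable finitely generated profinite semigroup is obtained from its generators by multiplication and one-sided infinite products. No countable ordinal bounds the nesting required, even over locally countable pseudovarieties. Infinite products cannot be replaced by the $\omega$-power, which solves a problem of Almeida and Kl\'\i ma, nor by any countable implicit signature. We also answer their question on the inequality $1\le x^2$ over two generators.
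\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many problems about regular languages translate into problems about pseudovarieties of finite semigroups, and these are in turn governed by relatively free profinite semigroups \cite{A,RS}. The elements of such semigroups are limits of words and are seldom easy to describe. A classical exception is the pseudovariety of \J-trivial semigroups, over which they are all built from letters by multiplication and the $\omega$-power \cite{A90}. In particular, there are only countably many of them over each finite alphabet.

Almeida and Kl\'\i ma \cite{AK} began a systematic study of this countability property. Their structure theorem concerns a profinite semigroup $S$ that is generated by a finite set $A$ and has finitely many regular \J-classes. It states that every element of $S$ is a product of elements of $A$ and group elements. Hence $S$ is countable as soon as its set of group elements is, and then idempotents may be used instead of group elements \cite[Theorem~6.6 and Corollary~6.7]{AK}.\footnote{Numbers of statements and sections of \cite{AK} refer to the arXiv version.} This extends a theorem of Almeida and Azevedo on the pseudovariety \pv{DS} (see \cite[Section~8.1]{A}). At the end of \cite[Section~7]{AK} it is asked whether every countable finitely generated profinite semigroup is finitely generated under multiplication and $\omega$-power.

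In this paper we determine for which ordered sets of regular \J-classes the structure theorem holds, and we find what replaces it for arbitrary countable finitely generated profinite semigroups.

Here are the contents and main results. Section~\ref{s:pre} fixes notation. In Section~\ref{s:acc} we prove the structure theorem under the ascending chain condition on regular \J-classes (Theorem~\ref{t:acc}). Conversely, whenever that condition fails, the conclusion fails for some semigroup with the same ordered set of regular \J-classes (Theorem~\ref{t:conv}). In Section~\ref{s:count} we drop all assumptions on \J-classes and show that, if $S$ is countable, then it is generated by $A$ under multiplication and one-sided infinite products (Theorem~\ref{t:count}). Section~\ref{s:K} gives a negative solution of the above problem, valid for every countable implicit signature and witnessed by free profinite semigroups over locally countable pseudovarieties (Theorem~\ref{t:sig}). In Section~\ref{s:ord} we attach to each countably infinite linear order a pseudovariety that is locally countable exactly when the order is scattered (Theorem~\ref{t:ord}). It follows that the nesting of infinite products in Theorem~\ref{t:count} admits no countable bound (Theorem~\ref{t:rank}). Finally, Section~\ref{s:sq} settles the question that closes \cite{AK}: the free profinite semigroups on two generators over $(\pv{BG})_2$ and over $\langle\llbracket 1\le x^2\rrbracket\rangle$ are countable.

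\section{Preliminaries}\label{s:pre}

We follow the terminology of \cite{A,AK,RS}. Alphabets are finite. A profinite semigroup $S$ is \emph{$A$-generated} if it comes with a homomorphism $A^+\to S$ with dense image; we often write a word for its value. \emph{Algebraic} generation refers to finite products only. The free pro-\pv V semigroup on $A$ is denoted \Om AV, and \pv V is \emph{locally countable} if \Om AV is countable for every $A$. An \emph{$\omega$-word} is an element obtained from the generators by multiplication and $\omega$-power. An \emph{implicit signature} is a set of elements of finitely generated free profinite semigroups, including multiplication. Its members act as operations on all profinite semigroups and commute with continuous homomorphisms.

We write $E(S)$ for the set of idempotents of $S$, $H_e$ for the maximal subgroup at $e\in E(S)$, and $G(S)$ for the union of these subgroups. The monoid $S^I$ is obtained by adjoining an isolated identity element~$1$.

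The following standard facts are used freely. In a profinite semigroup, Green's quasi-orders are closed, and there is a minimum ideal, which contains an idempotent. An element that is \J-equivalent to an idempotent $e$ is regular, and it lies in $H_e$ if it also belongs to $eSe$. Idempotents lift along onto continuous homomorphisms. Countable profinite groups are finite. A finitely generated profinite semigroup is metrizable and has an \emph{approximating sequence}: a sequence of continuous homomorphisms $\varphi_n$ onto finite semigroups whose kernels decrease to the equality relation. We then have $s\le_\J t$ if and only if $\varphi_n(s)\le_\J\varphi_n(t)$ for all $n$.

We need the following consequence of Simon's Factorization Forest Theorem~\cite{S}.

\begin{Thm}[{\cite[Theorem~5.2]{AK}}]\label{t:AK}
If $\varphi$ is a continuous homomorphism from an $A$-generated profinite semigroup $S$ to a finite semigroup, then each element of $S$ is a finite product of elements of $A$ and elements with idempotent image under $\varphi$.
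\end{Thm}

Let $\bN=\N\cup\{\infty\}$ be the one-point compactification of the additive monoid $\N$. A subscript $+$ indicates that $0$ is removed. Let $M$ be a profinite monoid, topologically generated by the image of a continuous mapping $f:\bN\to M$. We denote by $U(M,f)$ the profinite semigroup $\bN_+\uplus(\bN\times M\times\bN)$ in which the addition of $\bN_+$ is extended by
\begin{gather*}
n(i,m,j)=(n+i,m,j),\qquad (i,m,j)n=(i,m,j+n),\\
(i,m,j)(i',m',j')=(i,\,mf(j+i')m',\,j').
\end{gather*}
This is a case of a construction of Rhodes and Allen \cite{RA}, in the profinite form of \cite[Section~9.1]{AK}. The semigroup is generated by $a=1\in\bN_+$ and $b=(0,1,0)$, since for $r\ge1$ we have
\[
a^{n_0}ba^{n_1}b\cdots ba^{n_r}=\bigl(n_0,\,f(n_1)\cdots f(n_{r-1}),\,n_r\bigr).
\]

\section{Profinite semigroups with no infinite ascending chain of regular \J-classes}\label{s:acc}

We say that $S$ satisfies the \emph{ascending chain condition} if it has no infinite sequence of idempotents $e_1<_\J e_2<_\J\cdots$. We begin with a topological consequence of this condition.

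\begin{Lemma}\label{l:open}
Let $S$ be a finitely generated profinite semigroup satisfying the ascending chain condition and let $e\in E(S)$. Then $H_e$ is a neighborhood of $e$ in $eSe$.
\end{Lemma}

\begin{proof}
Take an approximating sequence $(\varphi_n)_n$. The clopen subsemigroups $N_n=\varphi_n^{-1}(\varphi_n(e))$ decrease to $\{e\}$. Choose an idempotent $g_n$ in the minimum ideal of $N_n$. Then $g_n\le_\J g_{n+1}$ and $\lim g_n=e$. By hypothesis, there is $m$ such that all $g_n$ with $n\ge m$ are \J-equivalent, and so $e\mathrel\J g_m$. If $s\in N_m\cap eSe$, then $g_m\le_\J s\le_\J e$, whence $s\in H_e$.
\end{proof}

\begin{Thm}\label{t:acc}
Let $S$ be an $A$-generated profinite semigroup satisfying the ascending chain condition.
\begin{enumerate}[(i)]
\item $S$ is algebraically generated by $A\cup G(S)$.
\item If all subgroups of $S$ are finite, then $S$ is algebraically generated by $A\cup E(S)$.
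\item $S$ is countable if and only if $G(S)$ is countable.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $T$ be the subsemigroup algebraically generated by $A\cup G(S)$. We first show that $T$ contains every regular element $s$. Take an inverse $s'$ of $s$, put $e=ss'$ and $f=s's$, and let $(w_n)_n$ be a sequence of words converging to $s$. The elements $h_n=ew_ns'$ lie in $eSe$ and converge to $e$. By Lemma~\ref{l:open}, some $h_n$ lies in $H_e$. From $h_ns=ew_nf$ we obtain $s=h_n^{-1}w_nf\in T$.

Suppose that there is $s_0\in S\setminus T$, and let $(\varphi_n)_n$ be an approximating sequence. Given $s_{n-1}\notin T$, Theorem~\ref{t:AK} yields a factor $s_n\notin T$ of $s_{n-1}$ such that $\varphi_n(s_n)$ is idempotent. Let $e$ be an accumulation point of $(s_n)_n$. For $n\ge m\ge1$, the element $\varphi_m(s_n)$ is idempotent and $s_m\le_\J s_n$. Hence $e$ is idempotent and $s_m\le_\J e$ for all $m$. By Lemma~\ref{l:open}, there is $n$ with $es_ne\in H_e$. Thus $s_n\mathrel\J e$, so that $s_n$ is regular and belongs to $T$. This contradiction proves~(i), and (iii) follows.

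For (ii), let $g\in H_e$ and take words $w_n$ converging to $g$. Lemma~\ref{l:open}, applied to $ew_ng^{-1}$, shows that $ew_ne\in H_e$ for large $n$. As $H_e$ is finite and $\lim ew_ne=g$, we have $g=ew_ne$ for some $n$.
\end{proof}

\begin{eg}
Let $M$ be the monoid $(\bN,\max)$ and let $f$ be the identity mapping. The idempotents of $U(M,f)$ are $\infty$ and the triples $(i,m,j)$ with $i+j\le m$. Such a triple is \J-equivalent to $(0,m,0)$, whose \J-class strictly decreases as $m$ grows. Thus, Theorem~\ref{t:acc} applies to semigroups with infinitely many regular \J-classes.
\end{eg}

The next theorem shows that the hypothesis of Theorem~\ref{t:acc} is optimal. Its proof is in the spirit of the connection between unambiguous products and locally trivial extensions \cite{PST}.

\begin{Thm}\label{t:conv}
Let $S$ be an $A$-generated profinite semigroup that fails the ascending chain condition. Then there are an $A$-generated profinite semigroup $S'$ and an onto continuous homomorphism $\pi:S'\to S$ such that $\pi$ induces an isomorphism of the ordered sets of regular \J-classes and $S'$ is not algebraically generated by $A\cup G(S')$.
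\end{Thm}

\begin{proof}
Take idempotents $e_1<_\J e_2<_\J\cdots$, which we may assume to converge to an idempotent $e$. They all lie in the open ideal $O=\{s\in S:e\not\le_\J s\}$. Let $(\varphi_n)_n$ be an approximating sequence. Since $O$ meets every neighborhood of $e$, there are words $w_n$ with value in $O$ such that $\varphi_n(w_n)=\varphi_n(e)$. Squaring them, we may assume that $|w_n|\ge2$.

Let $P_n\subseteq A^*$ consist of the words of length at most $1$ and the words $w$ with $\varphi_n(e)\le_\J\varphi_n(w)$. The languages $P_n\subseteq P_n^2\subseteq\cdots$ are regular and closed under taking factors. Let $\eta_{n,k}$ be the syntactic homomorphism of $P_n^k$. Define $S'$ to be the closure of the image of $A^+$ in $S\times\prod_{n,k\ge1}\eta_{n,k}(A^*)$, and let $\pi$ be the first projection.

For $w\in A^+$, let $c_n(w)$ be the least $k$ with $w\in P_n^k$. By construction, $c_n$ extends to a continuous mapping $S'\to\bN_+$. We have
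\begin{gather}
\max\{c_n(s),c_n(t)\}\le c_n(st)\le c_n(s)+c_n(t),\label{e:sub}\\
c_n(s_1),\dots,c_n(s_k)>1\ \Longrightarrow\ c_n(s_1\cdots s_k)>k.\label{e:cut}
\end{gather}
By continuity it suffices to check this for words. There \eqref{e:sub} is clear, and \eqref{e:cut} holds because, when $s_1\cdots s_k$ is cut into $k$ pieces, some $s_i$ lies within one piece. A group element $g$ is \J-equivalent to all its powers, so $c_n(g)\in\{1,\infty\}$.

Let $w$ be an accumulation point of $(w_1\cdots w_m)_m$ in $S'$. Since $w_n\cdots w_m\in P_n$, the number $c_n(w)$ is finite for every $n$. If $w$ were a product of $k$ elements of $A\cup G(S')$, then \eqref{e:sub} would therefore give $c_n(w)\le k$ for all $n$. But for large $n$ none of $w_1,\dots,w_k$ lies in $P_n$, and then $c_n(w)>k$ by \eqref{e:sub} and \eqref{e:cut}. Hence $w$ is not such a product.

Next, we claim that $ghg=g$ whenever $g,h\in E(S')$ and $\pi(g)=\pi(h)$. Fix $n,k$ and write $P=P_n$. Choose words $u$ and $v$ of length at least $2$ that agree respectively with $g$ and $h$, both under $\varphi_n\circ\pi$ and in the component $(n,k)$. All these images are idempotent, and $\varphi_n(u)=\varphi_n(v)$. We have to show that, for $x,y\in A^*$,
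\[
xuy\in P^k\iff xuvuy\in P^k .
\]
If $xuy\in P^k$, then $xu^ky$ can be cut into $k$ pieces from $P$, and one of the $k$ copies of $u$ lies within a piece. That piece stays in $P$ when this copy is replaced by $uvu$. As $\eta_{n,k}(u)$ is idempotent, we get $xuvuy\in P^k$. Conversely, cut $xuvuy$ into $k$ pieces from $P$. If the displayed $v$ lies within a piece, replace it by $u$ to get $xu^3y\in P^k$. Otherwise there is $i$ with $xu\in P^i$ and $uy\in P^{k-i}$, so that $xu^2y\in P^k$. In both cases $xuy\in P^k$, which proves the claim.

Now let $g,h\in E(S')$ satisfy $\pi(g)\le_\J\pi(h)$, say $\pi(g)=\pi(xhy)$. The claim gives $g=g(xhy)^\omega g\le_\J h$. Since idempotents lift, $\pi$ induces the required isomorphism.
\end{proof}

\begin{Cor}
An $A$-generated profinite semigroup $S$ satisfies the ascending chain condition if and only if every $A$-generated profinite semigroup $S'$ whose ordered set of regular \J-classes is isomorphic to that of $S$ is algebraically generated by $A\cup G(S')$.\qed
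\end{Cor}

\section{Countable profinite semigroups and infinite products}\label{s:count}

Let $X$ be a subset of a profinite semigroup. An \emph{infinite product} of elements of $X$ is the limit of a convergent sequence of the form $(x_1x_2\cdots x_n)_n$ or $(x_n\cdots x_2x_1)_n$, with all $x_i\in X$. For instance, $s^\omega$ is an infinite product of powers of $s$. For an ordinal $\alpha$, let $\langle X\rangle_\alpha$ be the subsemigroup algebraically generated by $X$ and the infinite products of elements of $\bigcup_{\beta<\alpha}\langle X\rangle_\beta$. These subsemigroups increase with $\alpha$. Their union over all countable $\alpha$ is closed under infinite products.

The proof of the next theorem is a transfinite version of the state elimination argument of McNaughton and Yamada \cite{MY}.

\begin{Thm}\label{t:count}
If $S$ is a countable $A$-generated profinite semigroup, then $S=\langle A\rangle_\alpha$ for some countable ordinal $\alpha$.
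\end{Thm}

\begin{proof}
Let $T\subseteq S^I$ be the union of $\{1\}$ and all $\langle A\rangle_\alpha$ with $\alpha$ countable. By grouping factors, we see that $T$ contains all accumulation points of sequences $(t_0\cdots t_n)_n$ and $(t_n\cdots t_0)_n$ with $t_i\in T$. As $S$ is countable, it suffices to prove that $T=S^I$.

A \emph{path} is a sequence $x_0,\dots,x_r$ in $S^I$, with $r\ge0$, such that $x_{i+1}\in x_iA$ for $i<r$. For a clopen set $Z\subseteq S^I$, let $\rho_Z$ be the closure of the set of all pairs $(x_0,x_r)$ arising from paths contained in $Z$. We claim that
\[
(p,q)\in\rho_Z\ \Longrightarrow\ q\in pT .
\]
The theorem follows, because $(1,s)\in\rho_{S^I}$ for every $s\in S$.

The claim is trivial for empty $Z$. Otherwise $Z$, being countable and compact, has a last nonempty Cantor--Bendixson derivative $Z^{(\delta)}$, which is finite. We use induction on the pair $(\delta,|Z^{(\delta)}|)$, ordered lexicographically. Choose $z\in Z^{(\delta)}$ and clopen sets $Z=U_0\supseteq U_1\supseteq\cdots$ with intersection $\{z\}$. Since $(Z\setminus U_n)^{(\delta)}=Z^{(\delta)}\setminus U_n$, the claim holds for each $Z\setminus U_n$.

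Let $(\gamma_k)_k$ be a sequence of paths in $Z$ whose pairs of endpoints converge to $(p,q)$. If some $U_n$ is avoided by infinitely many $\gamma_k$, then $(p,q)\in\rho_{Z\setminus U_n}$ and we are done. So assume that each $U_n$ is met by almost all $\gamma_k$, and let $x_{k,n}$ and $y_{k,n}$ be the first and the last term of $\gamma_k$ in $U_n$. Passing to a diagonal subsequence, we may assume that the limits $x_n=\lim_k x_{k,n}$ and $y_n=\lim_k y_{k,n}$ exist for all $n$. They lie in $U_n$, so
\[
x_0=p,\qquad y_0=q,\qquad \lim x_n=\lim y_n=z .
\]

Fix $n$. If $x_{n+1}\ne x_n$ then, for large $k$, the path $\gamma_k$ enters $U_n$ strictly before it enters $U_{n+1}$. Its portion from $x_{k,n}$ to the term $x'_k$ preceding $x_{k,n+1}$ lies in $Z\setminus U_{n+1}$. Along a subsequence, $x'_k$ converges to some $x'$ and $x_{k,n+1}=x'_ka$ for a fixed letter $a$. Then $(x_n,x')\in\rho_{Z\setminus U_{n+1}}$ and $x_{n+1}=x'a$. In all cases, therefore, $x_{n+1}=x_nt_n$ for some $t_n\in T$.

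Likewise, if $y_{n+1}\ne y_n$ then, for large $k$, the portion of $\gamma_k$ from the term following $y_{k,n+1}$ to $y_{k,n}$ lies in $Z\setminus U_{n+1}$. Hence $(y_{n+1}a,y_n)\in\rho_{Z\setminus U_{n+1}}$ for some letter $a$. In all cases, $y_n=y_{n+1}t'_n$ for some $t'_n\in T$.

Thus $x_{n+1}=p\,t_0\cdots t_n$ and $q=y_{n+1}\,t'_n\cdots t'_0$ for all $n$. Taking limits along a subsequence, we find $t,t'\in T$ with $z=pt$ and $q=zt'$. Hence $q\in pT$.
\end{proof}

In particular, we obtain the exact relationship between countability and $\omega$-words.

\begin{Cor}\label{c:omega}
All elements of an $A$-generated profinite semigroup $S$ are $\omega$-words if and only if $S$ is countable and every infinite product of $\omega$-words of $S$ is an $\omega$-word.\qed
\end{Cor}

\section{Locally countable subpseudovarieties of \pv K}\label{s:K}

We now show that the last condition in Corollary~\ref{c:omega} is not redundant. Recall that $\pv K=\llbracket x^\omega y=x^\omega\rrbracket$, and that \Om CK consists of the nonempty finite words and the right infinite words over $C$, the latter being left zeros \cite[Section~3.7]{A}. A countable relatively free pro-\pv K semigroup with infinitely many idempotents was given in \cite[Section~4]{AK2}; its elements are all $\omega$-words.

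From here on, $A=\{a,b\}$. The \emph{gaps} of a finite or infinite word over $A$ are the numbers of $a$'s between consecutive occurrences of $b$, read from left to right. A \emph{substitution} is a homomorphism $\varphi:C^+\to A^+$. Its \emph{type} is the set $B$ of letters $x\in C$ such that $b$ occurs in $\varphi(x)$.

Fix a type $B\ne\emptyset$ and put $d=|B|+|C|$. Let $\lambda_\varphi\in\N^d$ list the lengths of the words $\varphi(y)$ with $y\notin B$ and, for each $x\in B$, the numbers of $a$'s before the first and after the last $b$ of $\varphi(x)$. Consider two consecutive occurrences $x,x'$ of letters of $B$ in a word $u$ over $C$. The gap of $\varphi(u)$ between the last $b$ of $\varphi(x)$ and the first $b$ of $\varphi(x')$ is a scalar product $\lambda_\varphi\cdot p$, where $p\in\N^d$ does not depend on the substitution $\varphi$ of type $B$. We call the resulting sequence of vectors $p_1,p_2,\dots$ the \emph{$B$-profile} of $u$.

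Let $s=(s_1,s_2,\dots)$ be a strictly increasing sequence of factorials. A word over $A$ is \emph{admissible} if its gaps form a block, possibly empty or infinite, of consecutive terms of $s$. Factors of admissible words are admissible, and an infinite word is admissible if all its finite prefixes are. For $w\in\Om AK$, let $\tau(w)$ be $w$ if $w$ is admissible, and its shortest inadmissible prefix otherwise. Let $\tau_k(w)$ be the longest prefix of $\tau(w)$ of length at most $k$.

If $u\ne v$ and $\tau_k(u)=\tau_k(v)$, then $u$ and $v$ have a common prefix that is inadmissible or has length at least $k$. This property is preserved by multiplication on either side, and it implies equality under $\tau_k$. Hence $\ker\tau_k$ is a clopen congruence. Let $\pv V_s\subseteq\pv K$ be the pseudovariety generated by the corresponding finite quotients. Then $R_s=\Om AK/\ker\tau$ is an $A$-generated pro-$\pv V_s$ semigroup, whose elements we identify with the words $\tau(w)$. Two elements $u,v$ of \Om CK are equal over $\pv V_s$ if and only if $\tau(\varphi(u))=\tau(\varphi(v))$ for all substitutions $\varphi$.

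\begin{Lemma}\label{l:prefix}
Let $u$ be an infinite word over $C$ in which every letter of $C$ occurs infinitely often. There are a finite prefix $u'$ of $u$ and a finite set $\Gamma$ of tails of $s$ with the following property. If $\varphi$ has nonempty type and $\varphi(u')$ is admissible, then $\varphi(u')$ has a gap and the sequence of gaps of $\varphi(u)$ belongs to $\Gamma$.
\end{Lemma}

\begin{proof}
It suffices to treat a fixed type $B\ne\emptyset$. Let $p_1,p_2,\dots$ be the $B$-profile of $u$. Choose $m\ge1$ such that all $p_i$ lie in the rational span of $p_1,\dots,p_m$, and write $p_{m+1}=\sum_{i\le m}c_ip_i$. Start with a prefix $u'$ that contains every letter at least twice and has at least $m+2$ occurrences of letters of $B$.

Suppose that $\varphi(u')$ is admissible. It has no repeated gap, so $\varphi(x)$ contains exactly one $b$ for each $x\in B$. Hence the gaps of $\varphi(u)$ are the numbers $\lambda_\varphi\cdot p_i$, and the first $m+1$ of them are increasing factorials. If $\lambda_\varphi\cdot p_m=n!$, then
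\[
(n+1)!\le\lambda_\varphi\cdot p_{m+1}\le n!\sum_{i\le m}|c_i| .
\]
So $n$ is bounded independently of $\varphi$, and there are only finitely many possibilities for the first $m$ gaps. These determine all the other gaps by linearity. Among the finitely many sequences so obtained, let $\Gamma$ consist of the tails of $s$. Each of the others has a finite initial segment that is not a block of $s$, and is therefore excluded once $u'$ is sufficiently lengthened.
\end{proof}

\begin{Prop}
The pseudovariety $\pv V_s$ is locally countable.
\end{Prop}

\begin{proof}
Let $u$ and $u'$ be as in Lemma~\ref{l:prefix}. If $\varphi$ has empty type, then $\varphi(u)=a^\omega$. If $\varphi(u')$ is inadmissible, then $\tau(\varphi(u))=\tau(\varphi(u'))$. In the remaining case, $\varphi(u)$ is the unique admissible word with infinitely many $b$'s that begins with $\varphi(u')$. So the finite word $u'$ determines $u$ over $\pv V_s$. Finally, every infinite word is the product of a finite word and a word to which the lemma applies over some subalphabet.
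\end{proof}

\begin{Thm}\label{t:sig}
Let $\sigma$ be an implicit signature.
\begin{enumerate}[(i)]
\item If $\sigma$ is finite then, for every $s$, the countable semigroup $\Om AV_s$ is not finitely generated as a $\sigma$-algebra.
\item If $\sigma$ is countable, then the same holds for all but countably many of the $2^{\aleph_0}$ sequences $s$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $\Om AV_s$ is a finitely generated $\sigma$-algebra. Then its quotient $R_s$ is generated as a $\sigma$-algebra by a finite set $X$. Each member of $\sigma$ acts on pro-\pv K semigroups as a finite or an infinite word. For each of these infinite words, choose a suffix in which every letter that occurs does so infinitely often. Let $Y$ be the set of all images of the chosen suffixes under substitutions.

The value of an operation in $R_s$ is obtained by applying $\tau$ to its value in \Om AK. If the former is an infinite word, then the two values coincide, and they have as a suffix either an infinite argument or a member of $Y$. By induction on terms, every infinite word in $R_s$ has an infinite suffix in $X\cup Y$. Apply this to the words $ba^{s_j}ba^{s_{j+1}}\cdots$ for all $j\ge1$. Since $X$ is finite, infinitely many tails of $s$ are sequences of gaps of members of $Y$.

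If $\sigma$ is finite, this contradicts Lemma~\ref{l:prefix}. If $\sigma$ is countable, then $Y$ is a countable set that does not depend on $s$. A given sequence is a tail of only countably many sequences $s$, which proves~(ii).
\end{proof}

For the signature consisting of multiplication and $\omega$-power, part~(i) solves the problem of \cite[Section~7]{AK} in the negative. Exceptions in (ii) cannot be avoided, since each individual countable semigroup $\Om AV_s$ is generated by $A$ in some countable signature.

Note that $\Om AV_s$ has a single regular \J-class and trivial subgroups. The abstract of \cite{AK} describes the structure theorem in terms of the $\omega$-power, whereas \cite[Theorem~6.6]{AK} allows arbitrary idempotents as factors. Our example shows that arbitrary idempotents are indeed needed.

\section{Pseudovarieties associated with linear orders}\label{s:ord}

Let $L$ be a countably infinite linear order. We take its underlying set to be the set of factorials; inequalities between numbers keep their usual meaning. Recall that $L$ is \emph{scattered} if it contains no copy of the rationals, and that this holds if and only if $L$ has only countably many intervals, that is, convex subsets (see \cite{R}).

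Take a letter $x_n$ for each $n\in L$. For $k\ge1$, let $W_k$ be the word that lists the letters $x_n$ with $n<k$ in the order of $L$. Let $M_k$ be the monoid formed by the factors of $W_k$ and a zero, where the product of two words is their concatenation if it is a factor of $W_k$, and is $0$ otherwise. For $n\in\bN$, put
\[
f_k(n)=\begin{cases}1&\text{if }n\ge k,\\ x_n&\text{if }n<k\text{ and }n\in L,\\ 0&\text{otherwise.}\end{cases}
\]
The mapping $f=(f_k)_k:\bN\to\prod_kM_k$ is continuous. Let $M_L$ be the closed submonoid generated by its image, and put $S_L=U(M_L,f)$. Let $\pv W_L$ be the pseudovariety generated by the finite continuous homomorphic images of $S_L$. Since no letter is repeated in $W_k$, we have
\begin{equation}\label{e:twice}
mM_km=\{0\}\qquad\text{for all }m\in M_k\setminus\{1\}.
\end{equation}

Let $m=(m_k)_k\in M_L$. If $m_{k+1}\ne0$, then $m_k$ is the word obtained from $m_{k+1}$ by deleting $x_k$ if it occurs. Indeed, this holds for products of values of $f$ and passes to limits. Call $m$ \emph{live} if no $m_k$ is zero. The \emph{support} of a live element is the set of all $n$ such that $x_n$ occurs in $m_{n+1}$. It is an interval of $L$ and it determines $m$. Every interval $I$ is a support: multiply the elements $f(n)$ with $n\in I$ and $n<k$ in the order of $L$, and let $k$ tend to infinity.

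\begin{Lemma}\label{l:SL}
The semigroup $S_L$ is countable if and only if $L$ is scattered. For every $L$, it has countably many regular elements, and its regular \J-classes form a chain of type $\omega+2$.
\end{Lemma}

\begin{proof}
The elements of $M_L$ that are not live are eventually zero, so they form a countable set. This proves the first assertion.

If $(i,m,j)$ is regular, then $m\in mM_Lm$. By \eqref{e:twice}, all components of $m$ are $0$ or $1$, and so $m=f(t)^2$ for some $t\in\bN$. The triple $(i,m,j)$ is \J-equivalent to $(\infty,m,\infty)$ because $f(\infty)=1$. The idempotents $(\infty,f(t)^2,\infty)$ strictly increase with $t$ in the \J-order. They lie strictly below $\infty$, which is the only regular element in $\bN_+$.
\end{proof}

Taking $L$ to be the rationals, we see that Theorem~\ref{t:acc}(iii) may fail even when the regular \J-classes are well ordered.

To pass from $S_L$ to $\pv W_L$, we must control all substitutions simultaneously. For a finite sequence $\mathbf p=(p_1,\dots,p_r)$ of vectors of $\N^d$, define $F_{\mathbf p}:\N^d\to M_L$ by
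\[
F_{\mathbf p}(\lambda)=f(\lambda\cdot p_1)\cdots f(\lambda\cdot p_r).
\]

\begin{Lemma}\label{l:fun}
If $L$ is scattered, then only countably many functions $\N^d\to M_L$ are pointwise limits of sequences of functions of the form $F_{\mathbf p}$.
\end{Lemma}

\begin{proof}
Partition $\N^d$ according to the set of zero coordinates of $\lambda$, and discard those coordinates on each part. This reduces the problem to counting restrictions to $\N_+^d$. Call a function \emph{elementary} if it has the form
\begin{equation}\label{e:elem}
\lambda\mapsto m_0f(\lambda\cdot q_1)m_1\cdots f(\lambda\cdot q_t)m_t
\qquad(m_i\in M_L,\ q_i\in\N^d).
\end{equation}
As $M_L$ is countable, there are countably many elementary functions. For $\mu\in\bN_+^d$ and $N\ge1$, let $O(\mu,N)$ be the open neighborhood of $\mu$ in $\bN_+^d$ defined by $\lambda_i=\mu_i$ if $\mu_i<\infty$, and $\lambda_i\ge N$ if $\mu_i=\infty$.

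Let $F=\lim F_{\mathbf p_n}$. We show that for every $\mu$ there is $N$ such that $F$ agrees with an elementary function on $O(\mu,N)\cap\N_+^d$. By compactness of $\bN_+^d$, the restriction of $F$ is then described by finitely many items from a countable set, which proves the lemma.

Passing to a subsequence, we may assume that each vector occurs either in almost all $\mathbf p_n$ or in only finitely many. Let $Z$ be the set of vectors of $\N^d$ that vanish at every coordinate $i$ with $\mu_i=\infty$. Let $P$ be the set of vectors outside $Z$ that occur in almost all $\mathbf p_n$. Let $Q$ consist of the members of $P$ that have at most $d$ members of $P$ strictly below them in the componentwise order. By Dickson's lemma, every infinite subset of $\N^d$ contains an infinite ascending chain, so $Q$ is finite.

Choose an integer $c\ge1$ such that any $d+1$ distinct vectors of $Q$ satisfy a nontrivial integer linear relation in which the absolute values of the coefficients have sum at most $c$. Put $N=(c+1)!$ and let $\lambda\in O(\mu,N)\cap\N_+^d$. Then $\lambda\cdot q\ge N$ for all $q\in Q$. We deduce the following.
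\begin{itemize}
\item[$(*)$] The scalar products of $\lambda$ with $d+1$ distinct vectors of $Q$ cannot be $d+1$ distinct factorials.
\end{itemize}
Indeed, the largest factorial $r!$ with a nonzero coefficient in the relation would satisfy both $r>c$ and $r!\le c\,(r-1)!$.

Form $\mathbf p'_n$ from $\mathbf p_n$ by deleting all vectors outside $Z\cup Q$, and all but the first two occurrences of each vector of $Q$. Fix $k$. We check that, for large $n$, the elements $F_{\mathbf p_n}(\lambda)$ and $F_{\mathbf p'_n}(\lambda)$ have the same $k$th component. Only finitely many vectors $p$ satisfy $\lambda\cdot p<k$. So, for large $n$, those of them that occur in $\mathbf p_n$ lie in $Z\cup P$, and all members of $Q$ occur in $\mathbf p_n$. If every deleted vector $p$ satisfies $\lambda\cdot p\ge k$, there is nothing to prove. Suppose that a vector $p$ with $\lambda\cdot p<k$ is deleted. If $p\in Q$, then $p$ occurs at least twice in both sequences, and both components are $0$ by \eqref{e:twice}. Otherwise $p\in P\setminus Q$. Take a minimal element of $P\setminus Q$ below or equal to $p$. Strictly below it there are $d+1$ vectors of $P$, necessarily in $Q$. They occur in both sequences and their scalar products with $\lambda$ are less than $k$. By $(*)$ and \eqref{e:twice}, both components are again $0$.

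Thus $F=\lim F_{\mathbf p'_n}$ on $O(\mu,N)\cap\N_+^d$. On this set, $\lambda\cdot p$ is constant for each $p\in Z$. Hence each $F_{\mathbf p'_n}$ has there the form \eqref{e:elem}, with $q_i\in Q$ and $t\le2|Q|$. Along a subsequence, the tuple $(q_1,\dots,q_t)$ is constant and the coefficients $m_i$ converge in $M_L$. So $F$ also has the form \eqref{e:elem} on this set.
\end{proof}

\begin{Thm}\label{t:ord}
The pseudovariety $\pv W_L$ is locally countable if and only if $L$ is scattered.
\end{Thm}

\begin{proof}
Necessity follows from Lemma~\ref{l:SL}. Let $L$ be scattered. We show that $\Om CW_L$ is countable by induction on $|C|$. Write an element $u$ as a limit of words $u_n$. If some letter $x$ occurs at most once in infinitely many $u_n$, then $u\in T\cup TxT$, where $T$ is the closed submonoid of $(\Om CW_L)^I$ generated by $C\setminus\{x\}$. The monoid $T$ is trivial or countable by induction. So it remains to count the elements $u$ for which every $u_n$ may be taken to contain each letter at least twice.

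Each substitution $\varphi$ induces a continuous homomorphism $\hat\varphi:\Om CW_L\to S_L$. These homomorphisms separate points, because every element of a finite continuous image of $S_L$ is the value of a word. It therefore suffices to show that, for each type $B$, only countably many functions $\varphi\mapsto\hat\varphi(u)$ arise on the substitutions of type $B$. We pass to subsequences freely.

If $B=\emptyset$, then the function is determined by the limit in $\bN^C$ of the vectors counting the occurrences of letters in $u_n$.

Let $B\ne\emptyset$, so that $\hat\varphi(u)$ is a triple. We may assume that the first letter from $B$ in $u_n$ does not depend on $n$, and that the vectors counting the letters before it converge in $\bN^C$. These data range over a countable set and, given $\varphi$, they determine the first entry of the triple. The last entry is treated dually.

For the middle entry, let $\mathbf p_n$ be the $B$-profile of $u_n$. We may assume that the functions $F_{\mathbf p_n}$ converge pointwise to some $F$. For $x\in B$, let $m_x$ be the middle entry of $\hat\varphi(x)$. The middle entry of $\hat\varphi(u_n)$ is obtained from the product $F_{\mathbf p_n}(\lambda_\varphi)$ by inserting a factor $m_x$ for each occurrence of a letter $x\in B$ in $u_n$. If the $k$th component of some $m_x$ is not $1$, then the $k$th component of the result is $0$ by \eqref{e:twice}. Otherwise it is that of $F_{\mathbf p_n}(\lambda_\varphi)$. So the middle entry of $\hat\varphi(u)$ is determined by $\varphi$ and $F$, and Lemma~\ref{l:fun} completes the proof.
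\end{proof}

We can now show that Theorem~\ref{t:count} is optimal, even if all regular elements and finitely many others are added to the generators.

\begin{Thm}\label{t:rank}
Let $\alpha$ be a countable ordinal and let $L$ have type $\omega^{\alpha+2}$, so that $\pv W_L$ is locally countable. Let $S$ be $S_L$ or $\Om AW_L$. If $Y\subseteq S$ has only finitely many non-regular elements, then $\langle Y\rangle_\alpha\ne S$.
\end{Thm}

\begin{proof}
Continuous homomorphisms preserve regularity and infinite products, so it suffices to treat $S_L$. Call a triple live if its middle entry is live, and give it the same support. The elements of $\bN_+$ are declared live with empty support. If $st$ is live, then so are $s$ and $t$, and the support of $st$ is the disjoint union of their supports and at most one further point. If an infinite product is live, then so are its partial products, which are factors of it. Their supports increase, and their union is the support of the infinite product.

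By the proof of Lemma~\ref{l:SL}, live regular elements have empty support. Since $L$ has infinitely many disjoint intervals of type $\omega^{\alpha+1}$, one of them, say $I$, contains no nonempty support of a member of $Y$. We prove by induction on $\beta$ that, if a live element of $\langle Y\rangle_\beta$ has its support in $I$, then this support has type less than $\omega^{\beta+1}$.

Consider first a live infinite product of elements of $\bigcup_{\gamma<\beta}\langle Y\rangle_\gamma$ with nonempty support $I'\subseteq I$. By induction, the supports of its partial products have type less than $\omega^\beta$. From some point on they contain the least element of $I'$, and so are initial segments of $I'$. Hence $I'$ has type at most $\omega^\beta$. In the general case, the support is therefore a disjoint union of finitely many intervals of type at most $\omega^\beta$, and its type is less than $\omega^{\beta+1}$.

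It follows that no live triple with support $I$ belongs to $\langle Y\rangle_\alpha$.
\end{proof}

\section{Insertion of squares over two letters}\label{s:sq}

The pseudovariety $(\pv{BG})_n$ consists of the finite block groups satisfying
\[
(xy^n)^\omega=(y^nx)^\omega\qquad\text{and}\qquad x^{\omega+n}=x^\omega .
\]
It contains the pseudovariety $\langle\llbracket1\le x^n\rrbracket\rangle$ generated by the finite ordered monoids satisfying $1\le x^n$ \cite[Proposition~4.2]{AK3}. In \cite[Section~10]{AK}, the free profinite semigroups on two generators over both pseudovarieties are shown to be uncountable for $n\ge3$, while the case of two generators and $n=2$ is left open.

\begin{Lemma}\label{l:BG}
If $S\in(\pv{BG})_n$ and $p,y\in S$ satisfy $py^n\mathrel{\mathcal R}p$, then $py^n=p$.
\end{Lemma}

\begin{proof}
We may assume that $py^nx=p$ for some $x\in S$. Put $e=(y^nx)^\omega=(xy^n)^\omega$. Then $pe=p$ and $y^ne=ey^n$. The latter element is both $\mathcal L$- and $\mathcal R$-equivalent to $e$, so $ey^\omega=(ey^n)^\omega=e$. Hence $ey^n=ey^{\omega+n}=ey^\omega=e$, and $py^n=pey^n=p$.
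\end{proof}

\begin{Thm}
The free profinite semigroups on two generators over $(\pv{BG})_2$ and over $\langle\llbracket1\le x^2\rrbracket\rangle$ are countable. Each of their elements is a product of letters and $\omega$-powers of words.
\end{Thm}

\begin{proof}
It suffices to treat $(\pv{BG})_2$. Let $S$ be an $A$-generated member of it and let $e\in E(S)$. If $q\mathrel{\mathcal R}e$, then a shortest word $w\in A^*$ with $ew=q$ is square-free by Lemma~\ref{l:BG}. There are just seven square-free words in $A^*$. So the $\mathcal R$-class of $e$ has at most seven elements, and dually so does its $\mathcal L$-class.

Right multiplication by letters turns the $\mathcal R$-class of $e$ into a partial automaton that recognizes the language $\{w:ew=e\}$. Hence this language belongs to a finite list that does not depend on $S$. The same holds for $\{w:we=e\}$. If the idempotents $e$ and $f$ give the same pair of languages then, taking for $w$ words with values $e$ and $f$, we obtain $fe=f$ from the first language and $fe=e$ from the second. Thus $|E(S)|$ is bounded by a constant, and the subgroups of $S$ have at most seven elements.

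These bounds pass to the inverse limit $\overline\Omega_A(\pv{BG})_2$. Each of its idempotents is a limit of $\omega$-powers of words, and is therefore equal to one of them. The result now follows from Theorem~\ref{t:acc}(ii).
\end{proof}

\end{document}
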